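\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathcal M}
\newcommand{\scN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Level reciprocity from a symmetric integral]{Level reciprocity for Rankin-Selberg $L$-functions from a symmetric integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Andersen and Kiral that interchanges the level and the twist in the second moment of $L(\frac12,f\times g)$. When the test function is a dilate of one particular $K$-Bessel function, the moment is expressed through integrals of a product of two copies of $g$, and reciprocity amounts to swapping the two factors. All other test functions follow by superposition.
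\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p\neq q$ are primes and $g$ is a cuspidal Hecke eigenform of weight $\kappa$ for $\SL_2(\Z)$. Andersen and Kiral \cite{AK} proved an exact formula of the shape
\[
 \sum_{f\text{ level }q}\omega_f\lambda_f(p)L(\tfrac12,f\times g)^2
 \leadsto
 \sum_{f\text{ level }p}\omega_f\lambda_f(q)L(\tfrac12,f\times g)^2,
\]
in which $f$ runs over the whole spectrum and $\omega_f$ is its Fricke eigenvalue. The left side is weighted by means of a test function $\phi$, and the right side by means of an integral transform $\Phi$ of $\phi$. We give a simpler proof of their theorem, with the same hypotheses and the same transform. The precise statement is Theorem~\ref{thm:main}.

The proof starts from the observation that $\phi\mapsto\Phi$ sends $k(ax)$ to $k(x/a)$, where $k(x)=2(x/2)^\kappa K_0(x)$. For the test function $k(ax)$, the contribution of the modulus $c$ to the trace formula is a multiple of
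\begin{equation}\label{eq:intro}
 \sums_{d\bmod c}\ \int_0^\infty g\Big(p\Big(\frac dc+iay\Big)\Big)\,g\Big(q\Big(-\frac dc+\frac{iy}a\Big)\Big)\,y^\kappa\,\frac{dy}y .
\end{equation}
This is visibly invariant under $(p,q,a)\mapsto(q,p,1/a)$, and the theorem follows on integrating over $a$.

The method of \cite{AK} goes back to Kuznetsov and Motohashi \cite{Mo}: two applications of the trace formula are linked by the functional equations of additively twisted $L$-functions. Blomer and Khan \cite{BK} treat the fourth moment by a related method. A second approach, following Michel and Venkatesh \cite{MV}, expands a period in two ways; see Zacharias \cite{Za}, Nunes \cite{Nu} and Yang \cite{Ya}. Of these, \cite{Za} is the closest. It gives a reciprocity law for the present family, and more generally for triple products over number fields. Its spectral weights, however, are defined through archimedean trilinear forms. To deduce Theorem~\ref{thm:main} in that way one would still have to realize a prescribed $\phi$ by such weights and identify the dual weight with the one given by $\Phi$.

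Our argument simplifies that of \cite{AK} in three places. First, additive twists do not appear. Their functional equation, Weil's bound, the Phragm\'en-Lindel\"of estimate uniform in $c$, and the contour shift under the sum over $c$ are replaced by one use of the modularity of $g$ and a Mellin inversion. Second, the trace formula is applied only to explicit, exponentially decaying functions. Hence $\Phi$ need not be placed in a family depending on $s$, nor shown to be admissible for the trace formula. Third, the three Kloosterman sum identities and the recursion in \cite[\S4]{AK} are replaced by a single identity. We also prove that the moments converge and continue to $s=\frac12$, which is assumed in \cite{AK}. This routine verification takes up most of Section~\ref{sec:trace}; the reciprocity argument itself is in Sections~\ref{sec:hecke} and~\ref{sec:recip}.

Several ideas are borrowed. The use of the cusp pair $0\infty$ and the statement of Proposition~\ref{prop:geometric} are from \cite{AK}. Deriving reciprocity from a manifestly symmetric expression is the point of view of \cite{MV,Za}. The passage between modular relations and functional equations through exponential test functions is due to Hecke \cite{He} and Bochner \cite{Bo}, and $K_0$ occurs with the symmetry $a\mapsto1/a$ in Koshliakov's formula \cite{Ko} for the divisor function. What we add is the expression \eqref{eq:intro} and the reduction of the theorem to it.

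\section{Statement of Results}\label{sec:statement}

Our normalizations are those of \cite{AK}, but we treat the three parts of the spectrum together. We write $e(x)=e^{2\pi ix}$, $\sigma=\re s$ and $u=\xi+i\tau$. Arithmetic functions vanish at non-integers. Implied constants may depend on $g$, $\phi$, the level and the twist.

Let $N$ be squarefree. Choose Petersson-orthonormal bases $\mathcal U(N)$ of the Maass cusp forms and $\mathcal B_\ell(N)$ of the holomorphic cusp forms of weight $\ell$ on $\Gamma_0(N)$. We take their elements to be eigenforms of the Fricke involution and of the $T_n$ with $(n,N)=1$, and to have real Fourier coefficients. With $E_\fc$ the Eisenstein series at the cusp $\fc$, put
\[
 \int_{[N]}F(f)\,df=\sum_{f\in\mathcal U(N)}F(f)+\frac1{4\pi}\sum_\fc\int_{-\infty}^\infty F\big(E_\fc(\cdot,\tfrac12+it)\big)\,dt+\sum_{\ell\text{ even}}\ \sum_{f\in\mathcal B_\ell(N)}F(f).
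\]
Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of $f$. For an Eisenstein series they are $\sum_{ab=n}(a/b)^{it}$.

Let $\sigma_\infty$ be the identity matrix and let $\sigma_0=\left(\begin{smallmatrix}0&-1/\sqrt N\\ \sqrt N&0\end{smallmatrix}\right)$. For $\fa\in\{0,\infty\}$ define $\nu_{\fa f}(n)$ by
\begin{align*}
 f(\sigma_\fa z)&=(\text{constant term})+\Big(\frac{y\cosh\pi t_f}{\pi}\Big)^{\frac12}\sum_{n\ne0}\nu_{\fa f}(n)K_{it_f}(2\pi|n|y)e(nx),\\
 j(\sigma_\fa,z)^{-\ell}f(\sigma_\fa z)&=\sum_{n\ge1}\Big(\frac{\pi^\ell(4n)^{\ell-1}}{\Gamma(\ell)}\Big)^{\frac12}\nu_{\fa f}(n)e(nz),
\end{align*}
according as $f$ has Laplace eigenvalue $\frac14+t_f^2$ or is holomorphic of weight $\ell$. In these two cases set, respectively,
\[
 T_f=1+|t_f|,\quad B_f=\frac{i\,(J_{2it_f}-J_{-2it_f})}{2\sinh\pi t_f};\qquad\qquad T_f=\ell,\quad B_f=i^\ell J_{\ell-1}.
\]
The Bessel and Mellin transforms of a function $\varphi$ are
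\[
 \hat\varphi(f)=\int_0^\infty\varphi(x)B_f(x)\,\frac{dx}x,\qquad \tilde\varphi(u)=\int_0^\infty\varphi(x)x^u\,\frac{dx}x .
\]

Write $g(z)=\sum\lambda_g(n)n^{(\kappa-1)/2}e(nz)$ with $\lambda_g(1)=1$, and note that $\kappa\ge12$. Let $\zeta_N$ be the zeta function with the Euler factors at the primes dividing $N$ removed. The series
\[
 \tilde L(s,f\times g)=\zeta_N(2s)\sum_{n\ge1}\frac{\lambda_g(n)\nu_{\infty f}(n)}{n^s},\qquad
 \tilde L_0(s,f\times g)=\zeta_N(2s)\sum_{n\ge1}\frac{\lambda_g(n)\bar{\nu_{0f}(n)}}{n^s}
\]
continue meromorphically in $s$. For $(r,N)=1$ the twisted moment is
\begin{equation}\label{eq:N}
 \scN_g(r,N;s;\varphi)=\int_{[N]}\hat\varphi(f)\,\tilde L_0(s,f\times g)\,\tilde L(s,f\times g)\,\lambda_f(r)\,df.
\end{equation}
This is the moment of \cite[\S2]{AK}. Indeed, $\tilde L_0\tilde L=\omega_f\tilde L^2$ for a cusp form, while for an Eisenstein series conjugating a coefficient replaces $t$ by $-t$, and $\hat\varphi(f)\lambda_f(r)$ is even in $t$. Finally, let
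\begin{multline}\label{eq:M}
 \M_g(p,q;s;\varphi)=(1-p^{-4s})\,\scN_g(p,q;s;\varphi)\\
 -\frac{2\lambda_g(p)}{p^s}(1-p^{-2s})\,\scN_g(1,q;s;\varphi)+\frac1{\sqrt p}\,\scN_g(1,pq;s;\varphi),
\end{multline}
and $\M_g(p,q;\varphi)=\M_g(p,q;\frac12;\varphi)$.

\begin{theorem}[Andersen--Kiral]\label{thm:main}
Let $\phi$ be a smooth function on $[0,\infty)$ with $\phi^{(j)}(0)=0$ and $\phi^{(j)}(x)\ll(1+x)^{-A}$ for $0\le j\le12$, where $A>12$. Put
\begin{equation}\label{eq:Phi}
 \Phi(x)=\frac1{2\pi i}\int_{(0)}\tilde\phi(u)\,2^{-u}\left[\frac{\Gamma(\frac{\kappa-u}2)}{\Gamma(\frac{\kappa+u}2)}\right]^2\Big(\frac x2\Big)^u\,du .
\end{equation}
Then
\[
 \sqrt q\,\M_g(p,q;\phi)=\sqrt p\,\M_g(q,p;\Phi),
\]
and all the moments involved converge absolutely.
\end{theorem}

Here $\Phi$ is the function $\Phi_{\kappa,1/2}$ of \cite{AK}. The special test functions are
\begin{equation}\label{eq:k}
 k_a(x)=k(ax)\quad(a>0),\qquad k(x)=2\Big(\frac x2\Big)^\kappa K_0(x),\qquad \tilde k(u)=2^{u-1}\,\Gamma\Big(\frac{\kappa+u}2\Big)^2 .
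\end{equation}
We deduce the theorem now from three results proved below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:converge}, each moment converges absolutely and is $O(\|\varphi\|)$, where $\|\cdot\|$ is the norm \eqref{eq:norm}. By Theorem~\ref{thm:special},
\begin{equation}\label{eq:special}
 \sqrt q\,\M_g(p,q;k_a)=\sqrt p\,\M_g(q,p;k_{1/a})\qquad(a>0).
\end{equation}
By Lemma~\ref{lem:superpose}, $\phi$ and $\Phi$ have finite norm, and there are functions $w_\epsilon$ with
\begin{equation}\label{eq:w}
 \int_0^\infty|w_\epsilon(a)|\big(\|k_a\|+\|k_{1/a}\|\big)\frac{da}a<\infty
\end{equation}
such that
\begin{equation}\label{eq:superpose}
 \phi_\epsilon=\int_0^\infty w_\epsilon(a)\,k_a\,\frac{da}a
 \qquad\text{and}\qquad
 \Phi_\epsilon=\int_0^\infty w_\epsilon(a)\,k_{1/a}\,\frac{da}a
\end{equation}
tend in norm to $\phi$ and $\Phi$ as $\epsilon\to0$. Integrate \eqref{eq:special} against $w_\epsilon(a)\,da/a$. By \eqref{eq:w} and Fubini's theorem the result is $\sqrt q\,\M_g(p,q;\phi_\epsilon)=\sqrt p\,\M_g(q,p;\Phi_\epsilon)$. Now let $\epsilon\to0$.
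\end{proof}

\section{The trace formula and convergence of the moments}\label{sec:trace}

Let $S(m,n;c)$ be the classical Kloosterman sum. We use the trace formula \cite[Theorem~9.8]{Iw} for the cusps $0$ and $\infty$, whose Kloosterman sums are computed in \cite[\S1]{DI}.

\begin{proposition}[Bruggeman/Kuznetsov]\label{prop:kuz}
Let $\varphi\in C^2[0,\infty)$ satisfy $\varphi(0)=0$ and $\varphi^{(j)}(x)\ll(1+x)^{-3}$ for $j\le2$. Then for $m,n\ge1$,
\[
 \K(m,n,N):=\sum_{(c,N)=1}\frac{S(\bar Nm,n;c)}{c\sqrt N}\,\varphi\Big(\frac{4\pi\sqrt{mn}}{c\sqrt N}\Big)
 =\int_{[N]}\hat\varphi(f)\,\bar{\nu_{0f}(m)}\,\nu_{\infty f}(n)\,df .
\]
\end{proposition}

For convergence we need three further standard facts.
\begin{enumerate}
\item[(a)] For fixed $n\geq1$ and all $T\ge1$, the part of $\int_{[N]}|\nu_{\fa f}(n)|^2\,df$ with $T_f\le T$ is $O(T^2)$ \cite[Theorem~2]{DI}.
\item[(b)] Each $f$, and also its Fricke transform, is a linear combination of the $f^*(dz)$ with $d\mid N/M$. Here $f^*$ is a newform of level $M\mid N$, by Atkin--Lehner theory, or else $M=1$ and $f^*$ is the Eisenstein series of level one \cite[\S3]{CI}. Its Hecke eigenvalues $\lambda^*(n)$ are real, and trivially $\lambda^*(n)\ll n$ uniformly in $f$.
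\item[(c)] The function $L(s,f^*\times g)=\zeta_M(2s)\sum\lambda^*(n)\lambda_g(n)n^{-s}$ is holomorphic for $s\ne1$. On compact subsets of $\Omega=\{s:\sigma\ge\frac12,\ s\ne1\}$ it satisfies the convexity bound $O(T_f^{1+\delta})$ for each $\delta>0$; see \cite[Chapter~5]{IK} and \cite{Li}.
\end{enumerate}

If $\varphi$ is continuous on $(0,\infty)$ and its Mellin transform converges absolutely for $-1\le\xi\le4$, put
\begin{equation}\label{eq:norm}
 \|\varphi\|=\sup_{-1\le\xi\le4}(1+|u|)^{6-\xi}\,|\tilde\varphi(u)| .
\end{equation}
Mellin inversion gives $\varphi(x)\ll\|\varphi\|\min(x,x^{-4})$. Since $|\operatorname{Im}t_f|<\frac12$, it follows that the integral defining $\hat\varphi(f)$ converges absolutely and is $O_f(\|\varphi\|)$.

\begin{proposition}\label{prop:converge}
Let $\|\varphi\|<\infty$. For $s$ in a compact subset of $\Omega$, the integrand in \eqref{eq:N} is at most $\|\varphi\|$ times an integrable function of $f$ that does not depend on $s$ or $\varphi$. For $\sigma>3$, absolute convergence persists when both Dirichlet series are opened.
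\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:decay}
 \hat\varphi(f)\ll\|\varphi\|\,T_f^{-5}.
\end{equation}
We may disregard the finitely many $f$ with $t_f\notin\mathbb R$ or $\ell\le4$. For the others we use $\hat\varphi(f)=\frac1{2\pi i}\int_{(\xi)}\tilde\varphi(u)\tilde B_f(-u)\,du$ and Weber's integral
\[
 \tilde J_\mu(-u)=2^{-u-1}\,\frac{\Gamma(\frac{\mu-u}2)}{\Gamma(1+\frac{\mu+u}2)},
\]
which converges absolutely for $-\frac12<\xi<\re\mu$. If $\ell\ge6$, take $\xi=4$. The gamma quotient has modulus $|\Gamma(z)/\Gamma(z+5)|\ll\ell^{-5}$, where $z=\frac12(\ell-5+i\tau)$, and \eqref{eq:decay} follows. If $t=t_f$ is real, take $\xi=-\frac14$. The reflection formula and Stirling's formula give
\[
 \tilde B_f(-u)=\frac{\cos(\pi u/2)}{2^{u+1}\pi}\,\Gamma\Big(-\frac u2+it\Big)\Gamma\Big(-\frac u2-it\Big)\ll\min\big(1,e^{\pi(|\tau|/2-|t|)}\big).
\]
Splitting the integral at $|\tau|=|t|$ again gives \eqref{eq:decay}.

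Next let $\eta_f$ be the largest of the $|\nu_{\fa f}(n)|$ with $\fa\in\{0,\infty\}$ and $n\mid N$. By (b) we have $\nu_{\fa f}(n)=\sum_{d\mid N/M}c_{\fa,d}\,\lambda^*(n/d)$ for $n\ge1$. The equations with $n\mid N/M$ form a unitriangular system, so $c_{\fa,d}\ll\eta_f$ and $\nu_{\fa f}(n)\ll n\eta_f$. The Hecke relations at the primes $\varpi\mid d$ give
\[
 \sum_{n\ge1}\frac{\lambda_g(dn)\lambda^*(n)}{n^s}=\prod_{\varpi\mid d}\frac{\lambda_g(\varpi)-\lambda^*(\varpi)\varpi^{-s}}{1-\varpi^{-2s}}\ \sum_{n\ge1}\frac{\lambda_g(n)\lambda^*(n)}{n^s}.
\]
Hence, by (c), $\tilde L$ and $\tilde L_0$ are holomorphic on $\Omega$ and are $O(\eta_fT_f^{5/4})$ on its compact subsets. The integrand in \eqref{eq:N} is therefore $O(\|\varphi\|\eta_f^2T_f^{-5/2})$, which is integrable by (a). The last assertion follows in the same way from $\nu_{\fa f}(n)\ll n\eta_f$ and Hecke's bound $\lambda_g(n)\ll\sqrt n$.
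\end{proof}

\section{A calculation with Hecke eigenvalues and Kloosterman sums}\label{sec:hecke}

The effect of the combination \eqref{eq:M} is to delete the moduli divisible by $p$.

\begin{proposition}\label{prop:geometric}
Let $\varphi$ be as in Proposition~\ref{prop:kuz}, with $\varphi(x)\ll x^2$ and $\|\varphi\|<\infty$. For $\sigma>3$ we have
\[
 \M_g(p,q;s;\varphi)=\zeta_{pq}(2s)^2\sum_{(c,pq)=1}\ \sum_{m,n\ge1}\frac{\lambda_g(m)\lambda_g(n)}{(mn)^s}\,\frac{S(\bar qm,pn;c)}{c\sqrt q}\,\varphi\Big(\frac{4\pi\sqrt{mnp}}{c\sqrt q}\Big).
\]
\end{proposition}

\begin{proof}
All sums below converge absolutely, by Proposition~\ref{prop:converge} and the bound $|S(m,n;c)|\le c$. Write $\langle F\rangle=\sum_{m,n}\lambda_g(m)\lambda_g(n)(mn)^{-s}F(m,n)$. Noting that $\K$ is symmetric in its first two arguments, put
\[
 X=p^{-s},\qquad U=\langle\K(m,pn,q)\rangle,\qquad V=\langle\K(m,n/p,q)\rangle=\langle\K(m/p,n,q)\rangle .
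\]
The trace formula gives $\scN_g(1,N;s;\varphi)=\zeta_N(2s)^2\langle\K(m,n,N)\rangle$. Together with the Hecke relation $\lambda_f(p)\nu_{\infty f}(n)=\nu_{\infty f}(pn)+\nu_{\infty f}(n/p)$ and its analogue for $\lambda_g$, it also gives
\[
 \scN_g(p,q;s;\varphi)=\zeta_q(2s)^2(U+V),\qquad \lambda_g(p)X\,\scN_g(1,q;s;\varphi)=\zeta_q(2s)^2(X^2U+V).
\]
Now $(1-X^4)(U+V)-2(1-X^2)(X^2U+V)=(1-X^2)^2(U-V)$, and so
\begin{equation}\label{eq:three}
 \M_g(p,q;s;\varphi)=\zeta_{pq}(2s)^2\big\langle\K(m,pn,q)-\K(m/p,n,q)+p^{-\frac12}\K(m,n,pq)\big\rangle .
\end{equation}

For every $c\ge1$ we have
\begin{equation}\label{eq:kloo}
 S(m,pn;pc)=p\,S(m/p,n;c)-\mathbf 1_{p\nmid c}\,S(\bar pm,n;c).
\end{equation}
Indeed, the first term on the right is the sum of $e(\frac{md}{pc}+\frac{n\bar d}c)$ over all $d\bmod pc$ with $(d,c)=1$, and the second term removes those $d$ that are divisible by $p$. Applying \eqref{eq:kloo} with $\bar qm$ in place of $m$, we see that the moduli divisible by $p$ contribute exactly $\K(m/p,n,q)-p^{-1/2}\K(m,n,pq)$ to $\K(m,pn,q)$. Thus only the moduli prime to $pq$ survive in \eqref{eq:three}.
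\end{proof}

\section{Reciprocity for the test functions \texorpdfstring{$k_a$}{k(ax)}}\label{sec:recip}

Put $W(y)=(2\pi y)^{\kappa/2}e^{-2\pi y}$ and
\[
 G(x+iy)=(2\pi y)^{\kappa/2}g(x+iy)=\sum_{n\ge1}\frac{\lambda_g(n)}{\sqrt n}\,W(ny)\,e(nx).
\]
We let the test function vary with $s$, in such a way that the sum over $m$ and $n$ in Proposition~\ref{prop:geometric} does not. For $s\in\Omega$ define
\[
 Z(p,q;a;s)=\sqrt q\,\M_g(p,q;s;\varphi_s),\qquad\text{where}\quad \varphi_s(x)=\Big(\frac{x\sqrt q}{4\pi\sqrt p}\Big)^{2s-1}k(ax).
\]

\begin{theorem}\label{thm:special}
For $a>0$ and $\sigma>3$ we have
\begin{equation}\label{eq:symmetric}
 Z(p,q;a;s)=i^\kappa\zeta_{pq}(2s)^2\sum_{(c,pq)=1}\frac1{c^{2s}}\sums_{d\bmod c}\int_0^\infty G\Big(\frac{pd}c+ipay\Big)\,G\Big(-\frac{qd}c+\frac{iqy}a\Big)\frac{dy}y .
\end{equation}
Consequently $Z(p,q;a;s)=Z(q,p;1/a;s)$ for all $s\in\Omega$. The case $s=\frac12$ is \eqref{eq:special}.
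\end{theorem}

\begin{proof}
The function $\varphi_s$ vanishes to high order at $0$ and decays exponentially, along with its derivatives. Proposition~\ref{prop:geometric} therefore gives $Z(p,q;a;s)=\zeta_{pq}(2s)^2\sum_{(c,pq)=1}c^{-2s}I_c$, where
\[
 I_c=\sum_{m,n\ge1}\frac{\lambda_g(m)\lambda_g(n)}{\sqrt{mn}}\sums_{d\bmod c}e\Big(\frac{\bar{qd}\,m+pd\,n}c\Big)\,k\Big(\frac{4\pi a\sqrt{mnp}}{c\sqrt q}\Big).
\]
The formula $2K_0(x)=\int_0^\infty e^{-\frac x2(y+1/y)}\,dy/y$ says that
\[
 k\big(4\pi\sqrt{\alpha\beta}\big)=\int_0^\infty W(\alpha y)\,W(\beta/y)\,\frac{dy}y\qquad(\alpha,\beta>0).
\]
Take $\alpha=pan$ and $\beta=am/(qc^2)$. Since $W$ is positive and $k$ decays exponentially, we may sum over $m$ and $n$ under the integral. This yields
\[
 I_c=\sums_{d\bmod c}\int_0^\infty G\Big(\frac{pd}c+ipay\Big)\,G\Big(\frac{\bar{qd}}c+\frac{ia}{qc^2y}\Big)\frac{dy}y .
\]
For $(b,c)=1$ and $Y>0$, the modularity of $g$ under $\left(\begin{smallmatrix}\bar b&*\\ c&b\end{smallmatrix}\right)\in\SL_2(\Z)$ reads
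\[
 G\Big(\frac{\bar b}c+\frac i{c^2Y}\Big)=i^\kappa\,G\Big(-\frac bc+iY\Big).
\]
With $b=qd$ and $Y=qy/a$ this proves \eqref{eq:symmetric}.

The substitution $(p,q,a,d)\mapsto(q,p,1/a,-d)$ swaps the two factors in \eqref{eq:symmetric}. Hence $Z(p,q;a;s)=Z(q,p;1/a;s)$ for $\sigma>3$. By \eqref{eq:k}, $\|\varphi_s\|$ is locally bounded on $\Omega$, and each $\hat\varphi_s(f)$ is holomorphic in $s$. Proposition~\ref{prop:converge} then shows that both sides are continuous on $\Omega$ and holomorphic in its interior. The interior is connected, so the identity holds throughout $\Omega$.
\end{proof}

It remains to approximate the pair $(\phi,\Phi)$ by superpositions of the pairs $(k_a,k_{1/a})$. No arithmetic is involved in this step.

\begin{lemma}\label{lem:superpose}
The functions $\phi$ and $\Phi$ of Theorem~\ref{thm:main} have finite norm. For $0<\epsilon\le1$ there are functions $w_\epsilon$ satisfying \eqref{eq:w} such that, in the notation \eqref{eq:superpose}, $\|\phi_\epsilon-\phi\|\to0$ and $\|\Phi_\epsilon-\Phi\|\to0$ as $\epsilon\to0$.
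\end{lemma}

\begin{proof}
Let $0\le j\le12$. Since $\phi^{(j)}(x)\ll\min(x^{12-j},x^{-A})$, integrating by parts $j$ times gives
\begin{equation}\label{eq:parts}
 \tilde\phi(u)\ll(1+|u|)^{-j}\qquad(-5\le\xi\le12-j).
\end{equation}
In the strip $|\xi|\le5$ the function $\tilde k$ has no zeros or poles, and Stirling's formula gives $\tilde k(u)/\tilde k(-u)\ll(1+|u|)^{2\xi}$. By \eqref{eq:k}, the integrand in \eqref{eq:Phi} is $\tilde\phi(u)\,x^u\,\tilde k(-u)/\tilde k(u)$, which is $O(x^\xi(1+|u|)^{-2})$ in this strip. Therefore
\begin{equation}\label{eq:reflect}
 \frac{\tilde\Phi(u)}{\tilde k(u)}=\frac{\tilde\phi(-u)}{\tilde k(-u)}\qquad(|\xi|<5).
\end{equation}
Using \eqref{eq:parts} with $j=8$ for $\phi$ and with $j=11$ for $\Phi$, we obtain
\begin{equation}\label{eq:spare}
 \tilde\phi(u),\ \tilde\Phi(u)\ll(1+|u|)^{\xi-7}\qquad(-1\le\xi\le4).
\end{equation}
In particular both norms are finite. Now set
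\[
 w_\epsilon(a)=\frac1{2\pi i}\int_{(0)}\frac{\tilde\phi(u)}{\tilde k(u)}\,e^{\epsilon u^2}a^u\,du .
\]
The Gaussian outweighs the exponential growth of $1/\tilde k$, so we may move the line to $\xi=\pm5$ and get $w_\epsilon(a)\ll_\epsilon\min(a^5,a^{-5})$. As $\tilde k_a(u)=a^{-u}\tilde k(u)$, we have $\|k_a\|\ll a+a^{-4}$, and \eqref{eq:w} follows. By Mellin inversion and \eqref{eq:reflect},
\[
 \tilde\phi_\epsilon(u)=e^{\epsilon u^2}\,\tilde\phi(u),\qquad \tilde\Phi_\epsilon(u)=e^{\epsilon u^2}\,\tilde\Phi(u)\qquad(|\xi|<5).
\]
In this strip $e^{\epsilon u^2}\to1$ boundedly and locally uniformly. Since \eqref{eq:spare} saves one more power of $1+|u|$ than \eqref{eq:norm} requires, both functions converge in norm.
\end{proof}

\end{document}
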